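# A short proof of the Bercovici–Douglas–Foias criterion for isometric commutant liftings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bercovici, Douglas and Foias characterized the Schur parameters that give isometric solutions of the commutant lifting problem. We derive their full criterion from one telescoping sum and Abel's limit theorem. We also prove their existence theorem in a few lines, with one hypothesis fewer. When the defect operator has closed range, the same telescoping sum simplifies the criterion itself and decides exactly when an isometric lifting exists.

## 1. The theorem and its background

Hilbert spaces are complex and separable. For a contraction $C$, put $D_C=(I-C^*C)^{1/2}$ and let $\mathcal D_C$ be the closure of its range. A *Schur function* is an analytic function on the unit disc $\mathbb D$ whose values are contractions.

For a continuous vector-valued function $f$ on $\mathbb D$ and $0<r<1$, put
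$$\|f\|_r^2=\frac1{2\pi}\int_0^{2\pi}\|f(re^{it})\|^2\,dt .$$
If $f=\sum f_kz^k$ is analytic, then $\|f\|_r^2=\sum r^{2k}\|f_k\|^2$ increases to the squared $H^2$ norm $\|f\|^2=\sum\|f_k\|^2$. All limits in $r$ are taken as $r\uparrow1$.

Let
$$W(z)=\begin{bmatrix}A(z)\\ B(z)\end{bmatrix}:\mathcal D\to\mathcal D\oplus\mathcal D'$$
be a Schur function, and put $J(z)=(I-zA(z))^{-1}=\sum J_nz^n$. For $d\in\mathcal D$, write
$$x(z)=J(z)d=\sum_{n\ge0}x_nz^n,\qquad (\Gamma d)(z)=B(z)x(z).$$
Products such as $D_Wx$ are taken pointwise. Consider the condition
$$\|D_Wx\|_r\to0. \tag{E}$$

**Theorem 1.** *The map $\Gamma$ is a contraction from $\mathcal D$ into $H^2(\mathcal D')$. For each $d\in\mathcal D$ the following are equivalent:*

- **(a)** $\|\Gamma d\|=\|d\|$;
- **(b)** (E) *holds and* $(1-r)\|x\|_r^2\to0$;
- **(c)** (E) *holds and* $\|D_Ax\|_r\to\|d\|$;
- **(d)** (E) *holds and* $\|x_n\|\to0$.

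Taken over all $d$, this is the main result of Bercovici, Douglas and Foias [1, Proposition 3.1]. Its commutant lifting form [1, Proposition 4.1] is Corollary 2 below. Their existence theorem [1, Propositions 4.6 and 4.7] is contained in Theorem 3.

### Previous work

The contractivity of $\Gamma$ was known before [1]. Frazho, ter Horst and Kaashoek [4] proved it using isometric couplings and realizations, and credit Sarason and Alpay–Bolotnikov–Peretz for scalar and matrix versions.

The only proof of the equivalences that I know is the original one. It has four parts [1, Lemmas 3.1–3.4]: an identity for the integral means of $\Gamma d$, a second identity for those of $D_Ax$, an Abelian estimate, and a separate inequality for Taylor coefficients.

The existence theorem is proved in [1] by taking the minimal isometric dilation of $A^*$ and using its Wold decomposition to produce a bounded backward orbit. That orbit is then excluded by explicit operator formulas. The argument is written out for strict contractions and sketched in the closed range case.

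Earlier work on the existence of isometric liftings includes [3] and [5]. I have not been able to consult these two papers, and I claim no priority for the existence statements below in the case of a strict contraction.

### What is new

1. **A one-identity proof of Theorem 1 (Section 2).** The truncation inequality in [1, Lemma 3.4] is the usual energy inequality for a passive system. We reprove it in one line and keep its slack $e_n$. The new observation is that the defect integral in (E) is, up to a factor $r^2$, the Abel mean of $e_n$. Neither integral identity is then needed, and the theorem reduces to a statement about two nonnegative sequences whose sum converges.

2. **A direct proof of the existence theorem (Section 3).** It uses no auxiliary dilation, Wold decomposition or backward orbit. It needs only one of the two closed range hypotheses of [1].

3. **A sharper criterion (Section 4).** Under that one hypothesis, the condition $x_n\to0$ can be replaced by a condition on the data alone. This gives a necessary and sufficient condition for an isometric lifting to exist.

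Section 4 is not used in the proofs of Theorem 1, Corollary 2 or Theorem 3.

## 2. Proof of Theorem 1

Write $g=\Gamma d=\sum g_kz^k$. For a power series $f$, let $P_nf$ be the sum of its terms of degree less than $n$. Define
$$e_n=\|P_nx\|^2-\|P_n(Wx)\|^2 .$$
Then $e_n\ge0$, because $P_n(Wx)=P_n(WP_nx)$ and multiplication by $W$ does not increase the $H^2$ norm.

From $x=d+zAx$ we get $x_0=d$ and $Wx=\sum(x_{k+1}\oplus g_k)z^k$. So the expression for $e_n$ telescopes:
$$\boxed{\ \|x_n\|^2+e_n=\|d\|^2-\|P_ng\|^2\ } \tag{1}$$
In particular $\|g\|\le\|d\|$, and both sides of (1) tend to $\delta=\|d\|^2-\|g\|^2$.

Let $M_r(a_n)=(1-r^2)\sum_{n\ge0}r^{2n}a_n$ be the Abel mean of a sequence. Abel's limit theorem says that $a_n\to a$ implies $M_r(a_n)\to a$. Since $(1-r^2)\sum_{n>k}r^{2n}=r^{2k+2}$, every analytic $f$ satisfies $M_r(\|P_nf\|^2)=r^2\|f\|_r^2$. Applying this to $x$ and $Wx$ gives the first of the formulas
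$$M_r(e_n)=r^2\|D_Wx\|_r^2,\qquad M_r(\|x_n\|^2)=(1-r^2)\|x\|_r^2, \tag{2}$$
and the second is immediate.

**(a) ⇒ (d).** If $\delta=0$, both nonnegative terms on the left of (1) tend to $0$. Hence $M_r(e_n)\to0$, which is (E).

**(d) ⇒ (b).** If $\|x_n\|\to0$, then $M_r(\|x_n\|^2)\to0$.

**(b) ⇒ (a).** By (2), $\delta=\lim_r M_r(\|x_n\|^2+e_n)=0$.

**(a) ⇔ (c).** Each of the two conditions implies (E). Under (E),
$$\|D_Ax\|_r^2=\|D_Wx\|_r^2+\|g\|_r^2\to\|g\|^2,$$
so each says that $\|g\|=\|d\|$. ∎

## 3. Isometric liftings

Let $T$ be an isometry on $\mathcal H$, let $T'$ be a contraction on $\mathcal H'$, and let $X:\mathcal H\to\mathcal H'$ be a contraction with $T'X=XT$. Put $\mathcal D=\mathcal D_X$ and $\mathcal D'=\mathcal D_{T'}$. The minimal isometric lifting of $T'$ acts on $\mathcal H'\oplus H^2(\mathcal D')$ by
$$U'(h'\oplus f)=T'h'\oplus(D_{T'}h'+zf).$$
A *lifting* of $X$ is a contraction $Y:\mathcal H\to\mathcal H'\oplus H^2(\mathcal D')$ that has first component $X$ and satisfies $U'Y=YT$.

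Since $\|D_XTh\|^2=\|D_Xh\|^2+\|D_{T'}Xh\|^2$, the formula
$$\omega D_XTh=D_Xh\oplus D_{T'}Xh$$
defines an isometry from $\mathcal F=\overline{D_XT\mathcal H}$ into $\mathcal D\oplus\mathcal D'$. Put
$$\mathcal G=\mathcal D\ominus\mathcal F,\qquad \mathcal G'=(\mathcal D\oplus\mathcal D')\ominus\omega\mathcal F .$$
These are the spaces $\ker\bar\omega$ and $\ker\bar\omega^*$ of [1].

For a Schur function $R(z):\mathcal G\to\mathcal G'$, define
$$W(z)=\omega P_{\mathcal F}+R(z)P_{\mathcal G},\qquad Y_Rh=Xh\oplus\Gamma D_Xh .$$
Here $P_{\mathcal F}$ and $P_{\mathcal G}$ are orthogonal projections, and $A$, $J$, $\Gamma$ are attached to $W$ as in Section 1. By the definition of $\omega$,
$$A(z)D_XT=D_X. \tag{3}$$

The standard parametrization [2, Chapter VI] says that $R\mapsto Y_R$ is a bijection from these Schur functions onto the liftings of $X$. It is the starting point of [1] as well. We use it only to read statements about the operators $Y_R$ as statements about all liftings.

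**Corollary 2.** *$Y_R$ is an isometry if and only if, for every $d\in\mathcal D$,*
$$\|D_RP_{\mathcal G}x\|_r\to0\qquad\text{and}\qquad\|x_n\|\to0 .$$

*Proof.* We have $\|h\|^2-\|Y_Rh\|^2=\|D_Xh\|^2-\|\Gamma D_Xh\|^2$, so $Y_R$ is isometric exactly when $\Gamma$ is. Also $\|D_{W(z)}v\|=\|D_{R(z)}P_{\mathcal G}v\|$ for $v\in\mathcal D$. Now apply (a) ⇔ (d). ∎

**Theorem 3.** *Suppose that $T$ is a unilateral shift of any multiplicity and that $D_X$ has closed range, as it does when $\|X\|<1$. If $R$ is a constant isometry, then $Y_R$ is an isometry.*

Such an $R$ exists exactly when $\dim\mathcal G\le\dim\mathcal G'$. Proposition 4.7 of [1] assumes in addition that $D_XT$ has closed range.

*Proof.* Here $D_R=0$, $A$ is constant and $x_n=A^nd$. By Corollary 2 it suffices to show that $A^nd\to0$.

By (3), $A^nD_XT^n=D_X$. Taking adjoints gives $D_X=T^{*n}D_XA^{*n}$ on $\mathcal D$, so
$$D_XA^nd=T^{*n}D_X\,(A^{*n}A^nd).$$
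The vectors in parentheses converge in norm, because the positive operators $A^{*n}A^n$ decrease. The contractions $T^{*n}$ tend strongly to $0$. Hence $D_XA^nd\to0$. Since $D_X$ has closed range, it is bounded below on $\mathcal D$, and so $A^nd\to0$. ∎

## 4. A sharper criterion

We return to an arbitrary isometry $T$ and an arbitrary $R$. The following condition involves only the data:
$$D_XT^{*n}\to0\quad\text{strongly.} \tag{S}$$
It holds if $T$ is a unilateral shift. When $\|X\|<1$, it holds only in that case.

**Theorem 4.**

1. *If some $Y_R$ is an isometry, then* (S) *holds and $\dim\mathcal G\le\dim\mathcal G'$.*
2. *If $D_X$ has closed range and* (S) *holds, then $J_n\to0$ strongly for every $R$. Thus $Y_R$ is an isometry if and only if $\|D_RP_{\mathcal G}x\|_r\to0$ for every $d\in\mathcal D$.*

*Consequently, when $D_X$ has closed range, $X$ has an isometric lifting if and only if* (S) *holds and $\dim\mathcal G\le\dim\mathcal G'$.*

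Part 1 contains [1, Proposition 4.3]. It also gives the dimension inequality of [1, Lemma 4.1] without the extra assumptions made there on $T$, $T'$ and $X$.

*Proof.* Put $Q_n=I-\Gamma^*P_n\Gamma$. Identity (1) says that
$$\langle(Q_n-J_n^*J_n)d,d\rangle=e_n\ge0\qquad(d\in\mathcal D).$$
So $\|J_n\|\le1$, and the positive operator $Q_n-J_n^*J_n$ annihilates every $d$ for which $e_n=0$.

By (3), $J(z)D_XT=D_XT+zJ(z)D_X$. For $d=D_XT^nh$, iteration gives
$$x(z)=\sum_{k<n}z^kD_XT^{n-k}h+z^nJ(z)D_Xh .$$
Thus $x_n=D_Xh$. The coefficients of $P_nx$ lie in $\mathcal F$, where $W(z)$ is the constant isometry $\omega$. Hence $P_n(Wx)=\omega P_nx$ and $e_n=0$. We have proved
$$J_nD_XT^n=D_X,\qquad Q_nD_XT^n=J_n^*D_X. \tag{4}$$

The contractions $Q_n$ converge strongly to $Q=I-\Gamma^*\Gamma$. The decreasing projections $\Pi_n=T^nT^{*n}$ converge strongly to a projection $\Pi$.

*Part 2.* By (4) and (S), with strong limits,
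$$QD_X\Pi=\lim Q_nD_X\Pi_n=\lim J_n^*D_XT^{*n}=0 .$$
So $\Pi D_XQ=0$. The adjoint of the second identity in (4) now gives
$$\|D_XJ_nd\|=\|T^{*n}D_XQ_nd\|=\|\Pi_nD_XQ_nd\|\to\|\Pi D_XQd\|=0 .$$
Since $D_X$ is bounded below on $\mathcal D$, we get $J_nd\to0$. Corollary 2 gives the rest.

*Part 1.* Suppose $Y_R$ is isometric. By Corollary 2, $J_n\to0$ strongly. Then (4) gives $D_XT^{*n}=J_nD_X\Pi_n\to0$ strongly, which is (S).

Suppose that $\dim\mathcal G>\dim\mathcal G'$. By separability, $m=\dim\mathcal G'$ is finite. Choose orthonormal vectors $v_0,\dots,v_m\in\mathcal G$ and fix $z\in\mathbb D$. Their span contains a unit vector $v$ with $R(z)P_{\mathcal G}J(z)v=0$.

The vector $y=J(z)v$ satisfies $\|y-v\|=\|zA(z)y\|\le\|y\|$, so $\operatorname{Re}\langle y,v\rangle\ge\frac12$. Therefore
$$\|D_{R(z)}P_{\mathcal G}y\|=\|P_{\mathcal G}y\|\ge\tfrac12 .$$
Expanding $v$ in the $v_j$ and using the Cauchy–Schwarz inequality, we obtain
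$$\sum_{j=0}^m\|D_{R(z)}P_{\mathcal G}J(z)v_j\|^2\ge\tfrac14\qquad(z\in\mathbb D).$$
Averaging over $|z|=r$ and letting $r\uparrow1$ contradicts Corollary 2.

For the final assertion, necessity is part 1. Sufficiency follows from part 2 with $R$ a constant isometry. ∎

**The closed range hypothesis cannot be omitted.** Let $T=T'$ be the shift on $H^2$. Let $X$ be multiplication by an outer function whose modulus is $1$ on the upper half of the unit circle and $\frac12$ on the lower half $L$. Then $\mathcal D'=\{0\}$, so the only lifting is $X$ itself, which is not isometric.

On the other hand, $\|D_Xh\|$ is a constant multiple of $\|h\|_{L^2(L)}$. The space $zH^2$ is dense in $L^2(L)$, because a nonzero $H^2$ function cannot vanish on an arc. Hence $\mathcal G=\{0\}$, and (S), (E) and the dimension inequality all hold.

## 5. The boundary form of the criterion

For completeness we include the complement to Theorem 1 given in [1, Proposition 3.2]. The argument in this section is essentially the original one.

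Fix $d$, and let $g=\Gamma d$. The harmonic function $u(z)=\operatorname{Re}\langle(I+zA(z))J(z)d,d\rangle$ satisfies
$$\begin{aligned}u(z)&=\|x(z)\|^2-|z|^2\|A(z)x(z)\|^2\\&=(1-|z|^2)\|x(z)\|^2+|z|^2\|D_{W(z)}x(z)\|^2+|z|^2\|g(z)\|^2 .\end{aligned}$$
It is therefore the Poisson integral of a positive measure $\mu_d$ of mass $u(0)=\|d\|^2$.

Put $k_d(z)=(1-|z|^2)\|x(z)\|^2+\|D_{W(z)}x(z)\|^2$. Then
$$|z|^2k_d(z)\le u(z)-|z|^2\|g(z)\|^2\le k_d(z).$$
By Fatou's theorem, $u$ and $g$ have radial limits almost everywhere, and the limit of $u$ is the density of the absolutely continuous part of $\mu_d$. So $k_d$ has radial limit $u(e^{it})-\|g(e^{it})\|^2$ almost everywhere. Integration gives
$$\|d\|^2-\|\Gamma d\|^2=\mu_d^{\rm sing}(\partial\mathbb D)+\frac1{2\pi}\int_0^{2\pi}k_d(e^{it})\,dt .$$
Thus $\Gamma$ is an isometry if and only if, for every $d$, the measure $\mu_d$ is absolutely continuous and $k_d(e^{it})=0$ almost everywhere.
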